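\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\pow}[1]{\langle #1\rangle}
\renewcommand{\refname}{Bibliography}

\begin{document}

\begin{center}
{\Large\bf A Short Proof of the Goldstein--Reinert Bound\\[2mm]
for Simple Random Sampling}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $W$ be the sum of a simple random sample of size $n$ from numbers
$a_1,\ldots,a_N$ with $\sum a_i=\sum a_i^3=0$ and $\sum a_i^2=1$, let
$\sigma^2$ be its variance, and let $Z$ be standard normal. Goldstein and
Reinert used a zero bias coupling to bound $|Eh(W/\sigma)-Eh(Z)|$, for smooth
$h$, by a quantity which is typically of order $1/n$. We obtain their theorem
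from one Taylor expansion. The expression expanded is unchanged when a sampled
unit is swapped with an unsampled one, and is chosen so that the population
moments appear in its coefficients. The proof is self-contained and gives the
smaller bound $(\sum a_i^4+1/N)\|h^{(4)}\|/(3\sigma^2)$.
\end{abstract}

\section{Introduction}

Stein's method \cite{st72}, \cite{st86} measures how far a mean zero variable
$W$ with variance $\sigma^2$ is from normal by the size of
\begin{equation}\label{stein}
E\{Wg(W)-\sigma^2g'(W)\},
\end{equation}
which vanishes for all smooth $g$ exactly when $W\sim{\cal N}(0,\sigma^2)$.
An estimate of (\ref{stein}) gives an estimate of $Eh(W/\sigma)-\Phi h$, where
$\Phi h=Eh(Z)$ and $Z\sim{\cal N}(0,1)$. For a sum of $n$ terms the error is
usually of order $n^{-1/2}$. Goldstein and Reinert \cite{gr97} showed that for
smooth $h$ a vanishing third moment can improve this to $1/n$, even under the
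global dependence of sampling without replacement.

To state their result, let $a_1,\ldots,a_N$ be real numbers, not necessarily
distinct, write $\pow{k}=\sum_i a_i^k$, and assume, as they do, that
\begin{equation}\label{moments}
\pow{1}=\pow{3}=0,\qquad \pow{2}=1.
\end{equation}
The last condition only fixes the scale. For $0<n<N$ let $S$ be a uniformly
chosen $n$-element subset of $\{1,\ldots,N\}$, and put
\begin{equation}\label{W}
W=\sum_{i\in S}a_i,\qquad
\sigma^2=EW^2=\frac nN-\frac{n(n-1)}{N(N-1)}=\frac{n(N-n)}{N(N-1)}.
\end{equation}
With $\|\cdot\|$ the supremum norm, Theorem 4.1 of \cite{gr97} asserts that
every $h$ with four bounded derivatives satisfies
\begin{equation}\label{GR1}
|Eh(W/\sigma)-\Phi h|\le \frac{C_1}{3\sigma}\|h^{(3)}\|
+\frac{11\pow{4}+45/N}{8\sigma^2}\|h^{(4)}\|,
\end{equation}
and that, as $n\to\infty$ with $n/N\to f\in(0,1)$,
\begin{equation}\label{GR2}
|Eh(W/\sigma)-\Phi h|\le \frac1n\left\{B_1\|h^{(3)}\|
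+\frac{11n\pow{4}+45f}{8f(1-f)}\|h^{(4)}\|\right\}(1+o(1)).
\end{equation}
Here $C_1$ and $B_1$ are explicit nonnegative quantities involving $\pow{6}$.
We do not need their form, since we show that both may be replaced by zero.

The proof in \cite{gr97} constructs a variable $W^*$ with the zero biased
distribution of $W$, and couples it to $W$ in three cases, according to how a
weighted pair of units meets the sample. It then estimates $E(W^*-W)^2$ and
the variance of $E(W^*-W|W)$. The latter requires the variance of a cubic
polynomial in the sample values, and the computations are left to the report
\cite{grtech}. Zero biasing was later applied to the sampling of vectors in
\cite{gr05}, and to $L^1$ bounds for sampling by Goldstein \cite{g07}.

Our proof needs neither $W^*$, nor its coupling to $W$, nor any moment beyond
the fourth. Let $X$ be a random sampled value, $Y$ a random unsampled value,
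$p=n/N$ and $q=1-p$. Whatever the sample is, the conditional mean of
$pX^k+qY^k$ is the population moment $\pow{k}/N$. The same weights give a
point, $W-pX+qY$, which does not move when $X$ and $Y$ trade places. By
evaluating $g$ at this point we can arrange that pure squares and cubes occur
only in the combinations $pX^k+qY^k$, where they contribute no fluctuation.

The swap, and the use of the fact that an antisymmetric function of an
exchangeable pair has mean zero, belong to Stein's approach in \cite{st86}; the
same pair underlies the constructions in \cite{gr97} and \cite{g07}. R\"ollin
\cite{ro08} showed that it can pay to change the antisymmetric function. The
work closest to ours in method is that of Fang and Koike \cite{fk22}, who use
the symmetry of an exchangeable pair to obtain a remainder of fourth order.
Their bounds retain the fluctuation of the conditional second moment of the
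increment. For sampling this involves $(q-p)\sum_{i\in S}a_i^2$, whose standard
deviation is typically of order $n^{-1/2}$ unless $p$ is close to $1/2$. The
antisymmetric function in (\ref{anti}) below removes that term, and it is the
only ingredient here which we believe to be new.

Section 2 collects the properties of the swap. Section 3 gives the standard
passage from (\ref{stein}) to test functions. In Section 4 we carry out the
expansion and deduce (\ref{GR1}) and (\ref{GR2}).

\section{The Swap Transformation}

Assume (\ref{moments}) and (\ref{W}), and write $m=N-n$, $p=n/N$ and $q=m/N$.
Given $S$, choose $I\in S$ and $J\notin S$ uniformly and independently, and set
\[
X=a_I,\quad Y=a_J,\quad D=X-Y,\quad A=pX-qY,\quad B=pX^2-qY^2.
\]

\begin{definition}
The swap is the map $(S,I,J)\mapsto((S\setminus\{I\})\cup\{J\},J,I)$.
\end{definition}

Everything we need to know about sampling is in the next lemma.

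\begin{lemma}\label{key}
Let $M=W-A$ and $Q=\sum_{i\in S}a_i^2\in[0,1]$.
\begin{enumerate}
\item\label{sym} The swap preserves the distribution of $(S,I,J)$. It sends
$D$ to $-D$ and $W$ to $W'=W-D$, and it fixes $M$.
\item\label{cond} Given the sample,
\begin{align*}
nm\,E(D|S)&=NW,\\
nm\,E(DA|S)&=N\sigma^2+(W^2-\sigma^2),\\
nm\,E(DB|S)&=(Q-q)W.
\end{align*}
\item\label{mom} $EW=EW^3=0$ and $EW^4\le\frac32\sigma^2$.
\item\label{rem} $E|DA^3|\le2\pow{4}/N$ and $E|D^3A|\le8\pow{4}/N$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof.}
\begin{enumerate}
\item The triple $(S,I,J)$ is uniform on its possible values, and the swap is
an involution of these. It exchanges $X$ and $Y$ and fixes $W-X$, so it fixes
$M=(W-X)+q(X+Y)$.

\item Given $S$, the variables $X$ and $Y$ are independent, with means $W/n$
and $-W/m$ and second moments $Q/n$ and $(1-Q)/m$. The means give the first
identity. Also
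\[
E(pX^k+qY^k|S)=\frac1N\sum_{i\in S}a_i^k+\frac1N\sum_{j\notin S}a_j^k
=\frac{\pow{k}}N.
\]
Since $DA=(pX^2+qY^2)-XY$ and $DB=(pX^3+qY^3)-pX^2Y-qXY^2$, we get
\begin{align*}
nm\,E(DA|S)&=nm/N+W^2=(N-1)\sigma^2+W^2,\\
nm\,E(DB|S)&=pQW-q(1-Q)W=(Q-q)W.
\end{align*}

\item We have $EW=p\pow{1}=0$. As a function of arbitrary $a_1,\ldots,a_N$,
the moment $EW^3$ is a symmetric homogeneous cubic, hence a linear combination
of $\pow{1}^3$, $\pow{1}\pow{2}$ and $\pow{3}$. These all vanish under
(\ref{moments}). Next, by parts \ref{sym} and \ref{cond} and the inequality
$D(W^3-W'^3)\le\frac32D^2(W^2+W'^2)$,
\[
N\,EW^4=nm\,E(DW^3)=\frac{nm}2E\{D(W^3-W'^3)\}\le\frac{3nm}2E(D^2W^2).
\]
The right side is at most $\frac32N\sigma^2$, because
$nm\,E(D^2|S)\le\sum_{i<j}(a_i-a_j)^2=N$.

\item Each of $I$ and $J$ is uniform on $\{1,\ldots,N\}$, so $X$ and $Y$ have
$L^4$ norm $r=(\pow{4}/N)^{1/4}$. The $L^4$ norms of $A$ and $D$ are then at
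most $r$ and $2r$, and H\"older's inequality gives the claim. \hfill$\Box$
\end{enumerate}

\section{Bounds for Smooth Test Functions}

The following lemma is a form of the estimate of Barbour \cite{ba90} and
G\"otze \cite{go91} for the solution of the Stein equation. We include the
usual proof by interpolation.

\begin{lemma}\label{smooth}
Let $W$ be any bounded random variable and let $\sigma>0$. Suppose that
\[
|E\{Wg(W)-\sigma^2g'(W)\}|\le\delta\|g^{(3)}\|
\]
for all $g$ with bounded third derivative. Then, for all $h$ with bounded
fourth derivative,
\[
|Eh(W/\sigma)-\Phi h|\le\frac{\delta}{4\sigma^4}\|h^{(4)}\|.
\]
\end{lemma}

\noindent{\bf Proof.}
Take $Z$ independent of $W$, and for $0\le t\le1$ put
\[
F(t)=Eh\big(tW/\sigma+\sqrt{1-t^2}\,Z\big),\qquad
g_t(w)=\sigma^{-1}Eh'\big(tw/\sigma+\sqrt{1-t^2}\,Z\big).
\]
As $h$ and its first four derivatives grow at most polynomially, $F$ is
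continuous and we may differentiate under the expectations. For $0<t<1$,
Gaussian integration by parts gives $F'(t)=E\{Wg_t(W)-\sigma^2g_t'(W)\}$.
Since $\|g_t^{(3)}\|\le t^3\sigma^{-4}\|h^{(4)}\|$, the claim follows on
integrating over $t$. \hfill$\Box$

\section{Application: The sample sum}

We now estimate (\ref{stein}) for the sample sum, in the notation of Section 2.

\begin{proposition}\label{main}
For all $g$ with bounded third derivative,
\[
|E\{Wg(W)-\sigma^2g'(W)\}|\le
\frac43\sigma^2\Big(\pow{4}+\frac1N\Big)\|g^{(3)}\|.
\]
\end{proposition}

\noindent{\bf Proof.}
Since $EW=EW^3=0$ and $EW^2=\sigma^2$, neither side changes when a quadratic
polynomial is subtracted from $g$. After also multiplying $g$ by a constant, we
may assume that $g'(0)=g''(0)=0$ and $\|g^{(3)}\|=1$. Then
\begin{equation}\label{growth}
|g'(w)|\le w^2/2,\qquad |g''(w)|\le|w|.
\end{equation}

By part \ref{sym} of Lemma \ref{key},
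\begin{equation}\label{anti}
E\Big[D\Big\{g(M)-\frac{pq}2D^2g''(M)\Big\}\Big]=0,
\end{equation}
because the swap changes the sign of $D$ and fixes the expression in braces.
Expand that expression about $W$. As $M=W-A$ and $A^2-pqD^2=(p-q)B$, we have
\[
g(M)-\frac{pq}2D^2g''(M)=g(W)-Ag'(W)+\frac{p-q}2Bg''(W)+R,
\]
where $|R|\le|A|^3/6+D^2|A|/8$, using $pq\le1/4$. Insert this in
(\ref{anti}), multiply by $nm$ and condition on $S$. Part \ref{cond} of the
lemma gives
\begin{align*}
N\,E\{Wg(W)-\sigma^2g'(W)\}
&=E\{(W^2-\sigma^2)g'(W)\}\\
&\quad-\frac{p-q}2E\{(Q-q)Wg''(W)\}-nm\,E(DR).
\end{align*}

We bound the three terms on the right in absolute value. By (\ref{growth}),
the Cauchy--Schwarz inequality and part \ref{mom}, the first is at most
\[
\tfrac12\{{\rm Var}(W^2)\,EW^4\}^{1/2}\le\tfrac12EW^4\le\tfrac34\sigma^2.
\]
The second is at most $\frac12\sigma^2$ by (\ref{growth}), since $|p-q|\le1$
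and $|Q-q|\le1$. By part \ref{rem}, the third is at most
\[
nm\Big(\frac26+\frac88\Big)\frac{\pow{4}}N=\frac43(N-1)\sigma^2\pow{4}.
\]
The sum of these bounds is at most $\frac43\sigma^2(N\pow{4}+1)$, and we divide
by $N$. \hfill$\Box$

\begin{theorem}\label{srs}
Let $W$ be the sum of a simple random sample of size $n$, $0<n<N$, from real
numbers $a_1,\ldots,a_N$ satisfying (\ref{moments}), and let $\sigma^2=EW^2$.
Then for every $h$ with bounded fourth derivative,
\begin{equation}\label{bound}
|Eh(W/\sigma)-\Phi h|\le\frac{\pow{4}+1/N}{3\sigma^2}\|h^{(4)}\|.
\end{equation}
If $n\to\infty$ with $n/N\to f\in(0,1)$, the right side equals
\begin{equation}\label{asymp}
\frac1n\cdot\frac{n\pow{4}+f}{3f(1-f)}\|h^{(4)}\|(1+o(1)).
\end{equation}
In particular (\ref{GR1}) and (\ref{GR2}) hold, even with $C_1$ and $B_1$
replaced by zero.
\end{theorem}

\noindent{\bf Proof.}
Proposition \ref{main} and Lemma \ref{smooth} give (\ref{bound}). If
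$n/N\to f\in(0,1)$, then $\sigma^2\to f(1-f)$, and the ratio
$(n\pow{4}+n/N)/(n\pow{4}+f)$ differs from $1$ by at most $|n/N-f|/f$. This
gives (\ref{asymp}). The last assertion holds because $1/3<11/8<45/8$.
\hfill$\Box$

\medskip

By (\ref{W}), the right side of (\ref{bound}) is at most
\[
\frac{N\pow{4}+1}3\Big(\frac1n+\frac1{N-n}\Big)\|h^{(4)}\|,
\]
and $N\pow{4}$ is the kurtosis of the population. Bounded kurtosis therefore
gives the rate $1/\min(n,N-n)$, whatever the sampling fraction. For instance,
the example following Theorem 4.1 in \cite{gr97} takes the population
proportional to $\pm\xi_1,\ldots,\pm\xi_{N/2}$, with the $\xi_j$ independent
copies of a variable $\xi$ such that $E\xi^2=1$ and $E\xi^6<\infty$. There
$N\pow{4}\to E\xi^4$ almost surely by the law of large numbers, so a finite
fourth moment is enough.

\end{document}
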